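\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\Wr}{\text{W}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}\ }
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks[4]

\begin{document}

\begin{frontmatter}

\title{Exactly Solvable Quantum Mechanics and Infinite Families of
Algebraic Potentials from Finite Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite families of exactly solvable potentials on the half line are
obtained from {\em finite reflection groups}. They are algebraic functions
of $e^x$, and their Jost functions are ratios of Gamma functions. At every
energy the wavefunction is a single integral of Mehler--Dirichlet type with
an algebraic kernel. There is one such potential for each algebraic
hypergeometric equation with real monodromy. Outside a short explicit list,
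they {\em cannot} be reached from the Natanzon potentials by Darboux--Crum
transformations. The examples include two infinite series and $52$ sporadic
potentials attached to integral factorial ratios, among them one for the
Weyl group of $E_8$. Each potential has infinitely many algebraic virtual
states, which give multi-indexed deformations and algebraic bound states.
Conversely, every potential with a singularity $-1/(4x^2)$ and an algebraic
Mehler--Dirichlet kernel arises from this construction.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

This Letter presents exactly solvable quantum mechanical systems which are
not Darboux--Crum deformations of the classical hypergeometric ones. Their
potentials are algebraic in $e^x$, and their Jost functions are
proportional to
\begin{equation*}
  k\,\frac{\Gamma(k+\alpha_1)\cdots\Gamma(k+\alpha_n)}
  {\Gamma(k+\beta_1)\cdots\Gamma(k+\beta_n)} .
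\end{equation*}
The parameters run over the real cases of the Beukers--Heckman list of
algebraic hypergeometric functions \cite{BH}. For example, the ratio
$(30m)!\,m!/\bigl((15m)!\,(10m)!\,(6m)!\bigr)$, which Chebyshev used to
count primes, gives a potential governed by the Weyl group of $E_8$. We also
prove a converse, so that the list is complete for this kind of solvability.

The potentials solved by the Gauss and Kummer equations through a change of
variable form the Natanzon class \cite{nat,milson}. Odake and Sasaki
\cite{OS} greatly enlarged the stock of solvable systems by deleting
{\em virtual states}, which led to the multi-indexed Laguerre and Jacobi
polynomials. The scattering counterparts were worked out in \cite{HLS}.
These constructions stay within the Darboux class of the initial system, and
Garc\'{\i}a-Ferrero et al.\ \cite{GGM} proved that the same is true of every
exceptional orthogonal polynomial system. To go further one needs new
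{\em initial} systems. We supply infinitely many, and the method of
\cite{OS} applies to all of them.

Our model is the Mehler--Dirichlet formula for the Legendre function,
\begin{equation}
  \sqrt{\sinh x}\,P_{k-\frac12}(\cosh x)=\frac1\pi\int_{-x}^x
  \sqrt{\frac{\sinh x}{2(\cosh x-\cosh t)}}\;e^{kt}\,dt .
  \label{mehler}
\end{equation}
It solves the potential $-1/(4\sinh^2x)$ at every energy $-k^2$ by means of
one algebraic kernel, which changes sign around $t=\pm x$. We replace this
sign by a reflection in a finite group. Liouville's theorem then forces the
kernel to satisfy a wave equation, and the potential is read off from it.

Several ingredients come from earlier work. The use of an integral equation
on a growing interval to build a Schr\"odinger operator goes back to Gel'fand
and Levitan \cite{GL} and to Krein \cite{krein}. Borot and Eynard \cite{BE}
attached root systems to singular integral equations of the same type in
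Chern--Simons matrix models, and obtained algebraic solutions when the Weyl
group is finite. One of our infinite series is solved by Riemann--Wirtinger
integrals, whose differential equations on modular curves were studied in
\cite{MW,GP}. Other extensions of the classical list use combinations of
confluent hypergeometric functions \cite{ish}, or Painlev\'e VI functions,
including the algebraic ones \cite{MP}. To our knowledge the correspondence
between finite reflection groups and algebraic potentials given here, and its
converse, are new.

The plan is the following. Section two contains the general scheme and the
solution of the scattering problem. The multi-indexed deformations, the bound
states and the classification are derived in section three. Explicit families
and the comparison with the Natanzon class occupy section four. We close with
a summary and comments.

\section{Reflection Scheme for Mehler--Dirichlet Kernels}
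\label{sec:scheme}

We consider
\begin{equation}
  \mathcal H\phi=-k^2\phi,\qquad
  \mathcal H=-\frac{d^2}{dx^2}+U(x),\qquad 0<x<\infty .
  \label{sch}
\end{equation}
A function of $x$, or of $(x,t)$, is called {\em algebraic} if it is
algebraic over $\mathbb C(e^x,e^t)$. We say that $U$ has a
{\em Mehler--Dirichlet kernel} $F$ if
\begin{equation}
  F(x,t)=\frac{\sqrt x\,h(x,t)}{\sqrt{t^2-x^2}},\qquad
  (\partial_x^2-\partial_t^2)F=U(x)F,
  \label{wave}
\end{equation}
where $h$ is holomorphic near $(0,0)$, even in each variable, and
$h(x,x)=1$. The square root is cut along $[-x,x]$ and behaves like $t$ at
infinity. Put
\begin{equation}
  \rho(x,t)\eqdef\frac{\sqrt x\,h(x,t)}{\pi\sqrt{x^2-t^2}},\qquad
  \phi(x,k)\eqdef\int_{-x}^x\rho(x,t)e^{kt}dt
  =\frac1{2\pi i}\oint F(x,t)e^{kt}dt .
  \label{phi}
\end{equation}
Integration by parts in the contour integral shows that $\phi$ solves
\eqref{sch}. It behaves as $\sqrt x\,(1+O(x^2))$, which is our boundary
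condition at the origin.

The shape of $F$ alone has a useful consequence. Near $t=x$,
\begin{equation*}
  \sqrt2\,F=(t-x)^{-\frac12}
  +\Bigl(h_t(x,x)-\frac1{4x}\Bigr)(t-x)^{\frac12}+\cdots .
\end{equation*}
The operator $\partial_x^2-\partial_t^2$ sends $a(x)(t-x)^\mu$ to
$a''(t-x)^\mu-2\mu a'(t-x)^{\mu-1}$. Hence
$(\partial_x^2-\partial_t^2-U)F$ is bounded near $t=\pm x$ exactly when
\begin{equation}
  U(x)=-\frac1{4x^2}-\frac d{dx}\bigl[h_t(x,x)\bigr].
  \label{pot}
\end{equation}
In particular $U+1/(4x^2)$ is even and analytic at the origin.

Take rational numbers
$0\le\alpha_1<\beta_1<\cdots<\alpha_n<\beta_n\le1$, and put
$A=\{e^{2\pi i\alpha_j}\}$ and $B=\{e^{2\pi i\beta_j}\}$. We call
$(\alpha,\beta)$ {\em admissible} if
\begin{itemize}
\item[(a)] $A$ and $B$ are disjoint, and each is closed under complex
conjugation;
\item[(b)] for every $m$ coprime to the common denominator, the $m$-th powers
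of $A$ and of $B$ interlace on the unit circle.
\end{itemize}
We use the following theorem of Beukers and Heckman
\cite[Theorem 4.8]{BH}. {\em Let $w,w'\in GL_n(\mathbb C)$ differ by a matrix
of rank one, and let their spectra $B,A$ be disjoint collections of roots of
unity. Then $w$ and $w'$ generate a finite group if and only if
{\rm(b)} holds.}

The index set of the virtual states will be
\begin{equation*}
  \mathcal V\eqdef\{\beta_j+m\mid 1\le j\le n,\ m\in\mathbb Z_{\ge0}\}.
\end{equation*}

\begin{theorem}
\label{thm1}
For every admissible $(\alpha,\beta)$ there is a potential
$U=U_{\alpha,\beta}$ with the following properties.
\begin{itemize}
\item[\rm(i)] $U$ is algebraic, real and analytic on $(0,\infty)$, and decays
exponentially.
\item[\rm(ii)] $U$ has an algebraic Mehler--Dirichlet kernel, and \eqref{phi}
holds for all $x>0$ and $k\in\mathbb C$.
\item[\rm(iii)] Let $f(x,k)\sim e^{-kx}$ be the Jost solution. Then
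\begin{gather}
  \phi(x,k)=c(k)f(x,-k)+c(-k)f(x,k),\nonumber\\
  c(k)=\frac1{\sqrt{2\pi}}\prod_{j=1}^n
  \frac{\Gamma(k+\alpha_j)}{\Gamma(k+\beta_j)} .
  \label{cfun}
\end{gather}
The Jost function is $\Wr[f,\phi]=2kc(k)$, and there is no bound state.
\item[\rm(iv)] For $\kappa\in\mathcal V$ the solution
$\phi_\kappa(x)\eqdef\phi(x,\kappa)$ is algebraic and has no node.
\end{itemize}
\end{theorem}

The case $n=1$, $\alpha_1=0$, $\beta_1=\frac12$ is \eqref{mehler}. The rest
of this section is the proof.

\step{The group}
The point $1$ lies in $A\cup B$. Otherwise its two neighbours would be
conjugate and would belong to the same set. Thus either $\alpha_1=0$ or
$\beta_n=1$, and in both cases (a) gives $\sum_j(\beta_j-\alpha_j)=\frac12$.
The periodic function
\begin{equation}
  R(k)\eqdef-\prod_{j=1}^n\frac{\sin\pi(k+\alpha_j)}{\sin\pi(k+\beta_j)}
  =\sum_{j=1}^np_j\cot\pi(k+\beta_j)
  \label{R}
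\end{equation}
therefore tends to $\mp i$ as $k\to\pm i\infty$. This justifies the partial
fraction expansion and gives $\sum_jp_j=1$. Interlacing gives $p_j>0$. By (a)
the function $R$ is odd, so $p_{j'}=p_j$, where $j'$ is defined by
$\beta_j+\beta_{j'}\in\mathbb Z$. Introduce the unit vector and the unitary
matrices
\begin{equation*}
  v\eqdef(\sqrt{p_1},\ldots,\sqrt{p_n})^T,\qquad
  w\eqdef\text{diag}(e^{-2\pi i\beta_j}),\qquad r\eqdef1-2vv^T .
\end{equation*}
For $X=e^{2\pi ik}$ we have
\begin{equation}
  \frac{\det(X-wr)}{\det(X-w)}
  =\sum_jp_j\frac{X+e^{-2\pi i\beta_j}}{X-e^{-2\pi i\beta_j}}=-iR(k).
  \label{char}
\end{equation}
So $w$ has spectrum $B$ and $wr$ has spectrum $A$. The group
$G\eqdef\langle w,r\rangle$ is therefore {\em finite}.

\step{Uniqueness}
Fix $x>0$. Let $\mathcal K_x$ be the space of holomorphic maps
$K:\mathbb C\setminus([-x,x]+2\pi i\mathbb Z)\to\mathbb C^n$ such that
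\begin{itemize}
\item $K(t+2\pi i)=wK(t)$, and $K$ is bounded as $|\text{Re}\,t|\to\infty$;
\item $(1-vv^T)K$ and $\sqrt{t^2-x^2}\,v^TK$ extend holomorphically to a
neighbourhood of $[-x,x]$.
\end{itemize}
The continuation of $K$ across the cut $[-x,x]$ is then $rK$. We claim that
\begin{equation}
  K\in\mathcal K_x,\ \ v^TK\text{ bounded near }t=\pm x
  \quad\Longrightarrow\quad K=0 .
  \label{liou}
\end{equation}
Indeed, $w$ and $r$ are unitary, so $|K|^2$ is a bounded subharmonic function
of $e^{-t}\in\mathbb C\setminus\{0\}$. It is therefore constant. Its
Laplacian in $t$ is $4|K'|^2$, so $K$ is constant. Now $wK=K$ leaves at most
one nonzero component, and $rK=K$ gives $v^TK=0$. Hence $K=0$.

\step{Existence}
Define
\begin{equation}
  g_j(t)\eqdef\frac{e^{-\beta_jt}}{1-e^{-t}}+\frac12\delta_{\beta_j,1},\qquad
  g(t)=g_{\alpha,\beta}(t)\eqdef\sum_jp_jg_j(t).
  \label{g}
\end{equation}
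Since $g_j(-t)=-g_{j'}(t)$, the function $g$ is odd, and $g(t)-1/t$ is
holomorphic for $|\text{Im}\,t|<2\pi$. We determine the even function
$H(u)=h(x,xu)$ from
\begin{equation}
  \text{p.v.}\!\int_{-1}^1\frac{x\,g\bigl(x(u-s)\bigr)H(s)}
  {\pi\sqrt{1-s^2}}\,ds=0\quad(|u|<1),\qquad H(1)=1 .
  \label{sie}
\end{equation}
Expand $H=\sum_{m\text{ even}}H_mT_m$ in Chebyshev polynomials, with
$(H_m)\in\ell^1$. The integral equals
\begin{equation*}
  -\sum_{m>0}H_m\frac{T_m'(u)}m+(E_xH)(u),
\end{equation*}
where $E_x$ comes from $g(t)-1/t$. The function $E_xH$ is odd and holomorphic
near $[-1,1]$, so its coefficients in the basis $T_m'/m$ decay geometrically,
uniformly for bounded $H$ and locally uniformly in $x$. Thus $E_x$ is compact
on $\ell^1$. It is analytic in $x^2$, and $E_0=0$. The operator
$\mathcal L_x$ which sends $H$ to the two left hand sides of \eqref{sie} is
invertible at $x=0$, and hence Fredholm of index zero for all $x\ge0$.

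Let $H$ solve the first equation of \eqref{sie}. Its coefficients decay
geometrically, so $H$ is holomorphic near $[-1,1]$. Define $\rho$ by
\eqref{phi} and set
\begin{equation}
  K_j(x,t)\eqdef\sqrt{p_j}\int_{-x}^xg_j(t-s)\rho(x,s)\,ds .
  \label{K}
\end{equation}
Near the cut, $\int\rho(x,s)(t-s)^{-1}ds$ is the sum of
$\sqrt x\,h/\sqrt{t^2-x^2}$ and a holomorphic function, which on the cut
equals the principal value. Therefore \eqref{sie} gives
\begin{equation}
  v^TK=\int_{-x}^xg(t-s)\rho(x,s)\,ds=\frac{\sqrt x\,h(x,t)}{\sqrt{t^2-x^2}}
  =F(x,t),
  \label{conv}
\end{equation}
and $K\in\mathcal K_x$. If $H(1)=0$, then $K=0$ by \eqref{liou}, and $H=0$.
So $\mathcal L_x$ is invertible for {\em every} $x\ge0$. The solution of
\eqref{sie} is unique, real, and analytic in $(x^2,u)$. By \eqref{conv}, $h$
is holomorphic in $(x,t)$ near $x=0$, $|t|=1$, and for small $x>0$ it is
holomorphic in the disc $|t|\le1$. Cauchy's formula shows that it is
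holomorphic at $(0,0)$.

Define $U$ by \eqref{pot}. The vector $(\partial_x^2-\partial_t^2-U)K$
belongs to $\mathcal K_x$, and its $v$-component is bounded near $t=\pm x$.
It vanishes by \eqref{liou}. This proves the wave equation \eqref{wave}.

\step{Algebraicity}
Fix $x>0$ and put $z=e^{-t}$. The matrices $w$ and $r$ define a monodromy
representation of the $z$-sphere with $0,e^{-x},e^x,\infty$ removed. Since
$G$ is finite, its kernel defines a compact Galois cover $Y_x$. The space
$\mathcal K_x$ consists of the $G$-equivariant vectors of meromorphic
functions on $Y_x$ with at most simple poles over $e^{\pm x}$ and no other
poles.

Let $\mathbb F$ be the algebraic closure of $\mathbb Q(e^x)$ in $\mathbb C$.
A finite Galois cover of the sphere with branch points in
$\mathbb P^1(\mathbb F)$ is defined over $\mathbb F$, together with its deck
transformations \cite[Section 4.6]{sza}. The entries of $w$ and $r$ are
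algebraic numbers, so $\mathcal K_x$ is defined over $\mathbb F$. By
\eqref{liou}, our $K$ is the only element of $\mathcal K_x$ with
\begin{equation*}
  v^TK\sim\pm\bigl(2(\pm t-x)\bigr)^{-\frac12}\qquad(t\to\pm x).
\end{equation*}
These are two linear conditions over $\mathbb F$, so $K$ itself is defined
over $\mathbb F$. Consequently each value $F(x,t)$ is algebraic over
$\mathbb Q(e^x,e^t)$, and $\mathbb F$ contains all coefficients of the
expansion
\begin{equation}
  K_j=\sqrt{p_j}\,\Bigl(\sum_{m\ge0}\phi(x,\beta_j+m)z^{\beta_j+m}
  +\tfrac12\delta_{\beta_j,1}\phi(x,0)\Bigr)\qquad(t>x).
  \label{gen}
\end{equation}

Thus at each point $(x,t)$ some nonzero integer polynomial in $e^x,e^t,F$
vanishes. There are countably many such polynomials and $F$ is analytic, so
one of them vanishes identically. Hence $F$ is algebraic. By the same
argument every $\phi_\kappa$, $\kappa\in\mathcal V$, is algebraic, and so is
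$U=\phi_\kappa''/\phi_\kappa-\kappa^2$.

At $x=\infty$ each $\phi_\kappa$ is a convergent Puiseux series in $e^{-x}$,
with leading term proportional to $e^{\mu_\kappa x}$,
$\mu_\kappa\in\mathbb Q$. So $U$ tends exponentially to the limit
$U_\infty=\mu_\kappa^2-\kappa^2$. Choose an integer $D>0$ with
$D\mathcal V\subset\mathbb Z$ and $D^2U_\infty\in\mathbb Z$. Then
$D\mu_\kappa$ is a rational number with integer square, hence an integer. So
$D^2U_\infty$ is a difference of two squares in infinitely many ways, which
forces $U_\infty=0$.

\step{Scattering}
Because of the exponential decay, $f(x,k)$ is holomorphic in a half plane
$\text{Re}\,k>-\epsilon$, and $f=e^{-kx}(1+O(1/k))$ for fixed $x$ and
$\text{Re}\,k\ge0$. Define $c(k)\eqdef\Wr[f,\phi]/2k$, so that the first line
of \eqref{cfun} holds. To compute $c$ we use
\begin{equation}
  \psi(x,k)\eqdef\int_x^\infty F(x,t)e^{-kt}dt
  =e^{-kx}\int_0^\infty F(x,x+s)e^{-ks}ds\qquad(\text{Re}\,k>0).
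  \label{psi}
\end{equation}
This is half of a loop integral around $t=x$, so it solves \eqref{sch}. By
\eqref{gen} it extends to $\text{Re}\,k>-\beta_1$, with at most a pole at
$k=0$. As $x\to0$, \eqref{conv} gives $\psi=\sqrt x\,(-\log x+O(1))$.
Comparison with the Frobenius solutions at the origin shows that
$\Wr[\psi,\phi]=1$.

The function $F(x,x+s)$ and its $x$-derivative are $O(1+s^{-1/2})$. Hence
$\omega(k)\eqdef\Wr[\psi,f]/k$, which does not depend on $x$, is
$O(e^{-2kx})$ in $\text{Re}\,k\ge1$ for every $x>0$. By the
Phragm\'en--Lindel\"of principle,
\begin{equation*}
  |\omega(k)|\le e^{2x(1-\text{Re}\,k)}\sup_{\text{Re}\,k'=1}|\omega(k')| .
\end{equation*}
Letting $x\to\infty$ we get $\omega=0$, and therefore
\begin{equation}
  f(x,k)=2k\,c(k)\,\psi(x,k).
  \label{fpsi}
\end{equation}
In particular $c$ has no zero in $\text{Re}\,k>0$. So there is no bound
state, and by the oscillation theorem $\phi(x,k)>0$ for $k>0$.

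The difference $F(x,x+s)-(2s)^{-1/2}e^{-s}$ is bounded and has an integrable
$s$-derivative. Thus $e^{kx}\psi=\sqrt{\pi/2k}+O(1/k)$, and \eqref{fpsi}
gives
\begin{equation}
  \sqrt{2\pi k}\,c(k)\to1\qquad(|k|\to\infty,\ \text{Re}\,k\ge0).
  \label{casy}
\end{equation}

On the real line the principal value convolution of $g$ with $\rho$ is odd.
It vanishes for $|t|<x$ and equals $F$ for $|t|>x$. For imaginary $k\ne0$,
the Fourier transform $\text{p.v.}\int g_j(t)e^{-kt}dt$ is
$\pi\cot\pi(k+\beta_j)$, in the sense of distributions if $\beta_j=1$. Hence
\begin{equation*}
  \psi(x,k)-\psi(x,-k)=\pi R(k)\phi(x,k).
\end{equation*}
By \eqref{fpsi} the left hand side is $\phi/\bigl(2kc(k)c(-k)\bigr)$, so
\begin{equation}
  c(k)c(-k)=\frac1{2\pi kR(k)} .
  \label{cc}
\end{equation}
The Gamma product in \eqref{cfun} satisfies \eqref{casy} by Stirling's
formula, and \eqref{cc} by the reflection formula and (a). The quotient of
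$c$ by this product has no zero or pole in $\text{Re}\,k>0$, has modulus one
on the imaginary axis, and tends to $1$ at infinity. It is equal to $1$ by
the maximum principle. This completes the proof of Theorem \ref{thm1}.

\section{Multi-indexed Deformations and Classification}
\label{sec:multi}

The functions $\phi_\kappa$ are virtual states in the sense of \cite{OS}.
They have negative energy and no node, and neither $\phi_\kappa$ nor
$1/\phi_\kappa$ is square integrable. They can be deleted, or turned into
bound states, without losing algebraicity.

\begin{theorem}
\label{thm2}
Let $U=U_{\alpha,\beta}$, and let
$\mathcal D=\{\kappa_1,\ldots,\kappa_M\}\subset\mathcal V$.
\begin{itemize}
\item[\rm(i)] The multi-indexed potential
\begin{equation*}
  U_{\mathcal D}\eqdef U-2\partial_x^2
  \log\bigl|\Wr[\phi_{\kappa_1},\ldots,\phi_{\kappa_M}]\bigr|
\end{equation*}
is algebraic and regular on $(0,\infty)$. It behaves as $(M^2-\frac14)/x^2$
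at the origin, and its $c$-function is $c(k)/\prod_a(k+\kappa_a)$ up to a
constant.
\item[\rm(ii)] For nonzero constants $\gamma_1,\ldots,\gamma_M$ put
\begin{equation}
  I_{ab}(x)\eqdef\frac{\delta_{ab}}{\gamma_a}
  +\int_0^x\phi_{\kappa_a}\phi_{\kappa_b}\,dy,\qquad
  U_{\mathcal D,\gamma}\eqdef U-2\partial_x^2\log\det I .
  \label{AM}
\end{equation}
Then $U_{\mathcal D,\gamma}$ is algebraic and has an algebraic
Mehler--Dirichlet kernel. If all $\gamma_a>0$, it is regular on $(0,\infty)$
and its $c$-function is $c(k)\prod_a(k-\kappa_a)/(k+\kappa_a)$. Its bound
states then lie exactly at the energies $-\kappa_a^2$, and their
wavefunctions are algebraic.
\end{itemize}
\end{theorem}

\step{Deletion of virtual states}
After one deletion the regular solution is
\begin{equation*}
  \frac{\Wr[\phi_\kappa,\phi(\cdot,k)](x)}{(k^2-\kappa^2)\phi_\kappa(x)}
  =\frac1{\phi_\kappa(x)}\int_0^x\phi_\kappa(y)\phi(y,k)\,dy .
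\end{equation*}
For $k>0$ it is positive and grows as $c(k)e^{kx}/(k+\kappa)$. Its exponent
at the origin has increased by one. The step can therefore be repeated, and
Crum's formula \cite{crum} gives (i).

\step{Addition of bound states}
Formula \eqref{AM} is the Abraham--Moses transformation \cite{AM}. Its
standard properties are as follows. The functions
$\chi_a=\sum_b(I^{-1})_{ab}\phi_{\kappa_b}$ solve the new equation at the
energies $-\kappa_a^2$. For positive $\gamma_a$ the matrix $I$ is positive
definite, the $\chi_a$ are the only added bound states, and $c$ acquires the
stated factor. What remains to be shown is algebraicity. The off-diagonal
entries of $I$ are Wronskians divided by $\kappa_a^2-\kappa_b^2$, but the
diagonal ones need an argument.

Let $\kappa\in\beta_j+\mathbb Z_{\ge0}$. For $k>\kappa$, Green's identity
gives $\int_0^\infty\phi_\kappa(y)\psi(y,k)dy=1/(k^2-\kappa^2)$. By
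\eqref{gen} we have $F(y,t)>0$ for $t>y$. So we may insert \eqref{psi},
exchange the integrals and invert the Laplace transform:
\begin{equation}
  \int_0^t\phi_\kappa(y)F(y,t)\,dy=\frac{\sinh\kappa t}\kappa\qquad(t>0).
  \label{sinh}
\end{equation}
With the coordinate vectors $\mathbf e_j$, define
\begin{equation*}
  J(x,t)\eqdef\int_0^x\phi_\kappa(y)K(y,t)\,dy
  -\frac{e^{\kappa t}\mathbf e_{j'}-e^{-\kappa t}\mathbf e_j}
  {2\kappa\sqrt{p_j}},\qquad S_\kappa\eqdef v^TJ .
\end{equation*}
Then $J(x,t+2\pi i)=wJ(x,t)$, and $J$ is continuous up to each side of the
cut. The part $(1-vv^T)J$ is holomorphic there. By \eqref{sinh} and oddness
in $t$, the two boundary values of $S_\kappa$ are opposite. So $J$ continues
across the cut as $rJ$, and it is an equivariant vector of meromorphic
functions on $Y_x$. Its poles lie over $z=0,\infty$, and its principal parts
are defined over $\mathbb F$. They determine $J$ by \eqref{liou}, so $J$ is
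defined over $\mathbb F$. The coefficient of $z^\kappa$ in $J_j$ is
\begin{equation*}
  \sqrt{p_j}\int_0^x\phi_\kappa^2\,dy+\frac1{2\kappa\sqrt{p_j}} .
\end{equation*}
As in section two, it follows that $\int_0^x\phi_\kappa^2dy$ and $S_\kappa$
are algebraic.

The new kernel is
\begin{equation*}
  \widetilde F\eqdef F-\sum_a\chi_aS_{\kappa_a}.
\end{equation*}
It satisfies the wave equation with the potential $U_{\mathcal D,\gamma}$,
because
\begin{gather*}
  \partial_xS_\kappa=\phi_\kappa F,\qquad
  (\partial_t^2-\kappa^2)S_\kappa=\phi_\kappa\partial_xF-\phi_\kappa'F,\\
  \sum_a\chi_a\phi_{\kappa_a}=\partial_x\log\det I .
\end{gather*}
By \eqref{sinh}, $S_\kappa=\int_t^x\phi_\kappa(y)F(y,t)dy$. Near the origin
this is $\sqrt{t^2-x^2}$ times a holomorphic function of $(x^2,t^2)$. Hence
$\widetilde F$ has the form \eqref{wave}, and Theorem \ref{thm2} is proved.
For later use we record
\begin{equation}
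  \lim_{x\to0}\frac{\widetilde F(x,t)}{\sqrt x}
  =g_{\alpha,\beta}(t)+\sum_a\gamma_a\frac{\sinh\kappa_at}{\kappa_a}.
  \label{gtilde}
\end{equation}

There are no further algebraic kernels. The next statement needs no
assumption on reality, on the spectrum, or on the behaviour of $U$ away from
the origin.

\begin{theorem}
\label{thm3}
A potential has an algebraic Mehler--Dirichlet kernel if and only if it
equals $q^2U_{\mathcal D,\gamma}(qx)$ for a positive rational number $q$, an
admissible pair $(\alpha,\beta)$, a finite and possibly empty set
$\mathcal D\subset\mathcal V$, and nonzero complex constants $\gamma_a$.
\end{theorem}

The rescaling $F\mapsto\sqrt q\,F(qx,qt)$ preserves \eqref{wave} and
algebraicity, so one direction is already proved. For the other, let $F$ be
any algebraic kernel, with equation $P(e^x,e^t,F)=0$. Put
$g(t)\eqdef h(0,t)/t$. We shall show that $g$ has the form \eqref{gtilde}
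after rescaling.

\step{The function $g$ determines $U$}
Write $(\rho*u)(t)=\int_{-x}^x\rho(x,s)u(t-s)ds$. For $|x|\ll|t|\ll1$ both
$F$ and $\rho*g=\frac1{2\pi i}\oint F(x,s)g(t-s)ds$ solve the wave equation.
Divided by $\sqrt x$, they are holomorphic solutions of
\begin{equation*}
  Z_{xx}+\frac1xZ_x-\Bigl(U+\frac1{4x^2}\Bigr)Z=Z_{tt},\qquad Z(0,t)=g(t).
\end{equation*}
This problem fixes the Taylor coefficients in $x$ recursively, so
$F=\rho*g$. Since $F$ changes sign across the cut, \eqref{sie} holds. For
small $x$ the operator $\mathcal L_x$ is close to $\mathcal L_0$ and is
invertible. Hence $g$ determines $h$ and $U$.

\step{The function $g$ is meromorphic}
The lowest order in $\sqrt x$ of $P(e^x,e^t,\sqrt x\,Z)$ is a nonzero
polynomial $P_0(e^t,Z)$, and $P_0(e^t,g)=0$. So $g$ is algebraic. If $g$ is
continued along a path, then for small $x$ the formula $F=\rho*g$ continues
$F$ along the same path.

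Suppose that a branch of $g$ is ramified at $t_0\in\mathbb C$. Its change
around $t_0$ is a function $\Delta\sim C(t-t_0)^\mu$, with $C\ne0$ and
$\mu\in\mathbb Q\setminus\mathbb Z$. Then $\rho*\Delta$ is the difference of
two roots of $P$. It therefore satisfies an algebraic equation in $e^t$ whose
degree is bounded independently of $x$. Put $t=t_0+xu$ with $u>1$. As
$x\to0$,
\begin{equation*}
  \frac{\rho*\Delta}{C\,x^{\mu+\frac12}}\to
  \int_{-1}^1\frac{(u-s)^\mu ds}{\pi\sqrt{1-s^2}}
  =u^\mu\,{}_2F_1\Bigl(-\frac\mu2,\frac{1-\mu}2;1;\frac1{u^2}\Bigr).
\end{equation*}
Write the algebraic equations in terms of the left hand side and
$(e^{xu}-1)/x$, normalise their coefficients, and pass to a subsequence. The
limit is then seen to be an algebraic function of $u$. But for
$\mu\notin\mathbb Z$ this hypergeometric equation is irreducible and has a
logarithmic solution, so it has no nonzero algebraic solution.

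Thus $g$ is meromorphic on $\mathbb C$. Its translates by $2\pi i\mathbb Z$
are roots of $P_0$. So $g$ has a period $2\pi iN$, and it is a rational
function of $e^{t/N}$.

\step{The poles of $g$}
Let $u$ be a finite linear combination of translates of $g$ and of its
derivatives, and suppose that $\rho*u$ is a root of $P$ for all small $x$.
Write the principal part of $u$ at a point $\lambda$ as
$b(\partial_t)(t-\lambda)^{-1}$, with a polynomial $b$. Then
$\rho*u-b(\partial_t)F(x,t-\lambda)$ is holomorphic near $\lambda+[-x,x]$.
Continuation across this cut therefore changes $\rho*u$ into
$\rho*\sigma_\lambda u$, where
\begin{equation}
  \sigma_\lambda u\eqdef u-2\,b(\partial_t)g(t-\lambda).
  \label{refl}
\end{equation}
Let $\Phi$ be the set of all functions obtained from $g$ by repeated
operations $\sigma_\lambda$. Each of them is a root of $P_0$, so $\Phi$ is
finite.

The set $\Sigma$ of poles of the members of $\Phi$ is finite modulo
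$2\pi iN$. If $\lambda$ is a pole of $u\in\Phi$ and $p$ is a pole of $g$,
then $u-\sigma_\lambda u$ has a pole at $\lambda+p$. So
$\Sigma+p\subset\Sigma$, and hence $p\in2\pi i\mathbb Q$. Now choose
$u$ and $\lambda$ so that the order $m$ of the pole is maximal. If $p$ has
order $m'$, the pole of $u-\sigma_\lambda u$ at $\lambda+p$ has order
$m+m'-1$, so $m'=1$. After a rational rescaling, all poles of $g$ are simple
and lie in $2\pi i\mathbb Z$.

\step{The finite group}
Let $T$ be translation by $2\pi i$, which has finite order on $g$. Decompose
$g=\sum_{j=1}^nu_j$ into nonzero eigenfunctions,
$Tu_j=e^{-2\pi i\beta_j}u_j$, with distinct rational $\beta_j\in(0,1]$. With
$g_j$ as in \eqref{g} and $p_j\eqdef\text{Res}_0\,u_j$, we have
\begin{equation}
  u_j=p_jg_j+\bigl(\text{a finite combination of }e^{-\kappa t},\
  \kappa\in\beta_j+\mathbb Z\bigr).
  \label{uj}
\end{equation}
The $u_j$ form a basis of the span $E$ of the translates $T^mg$. On $E$ the
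map $\sigma_0u=u-2(\text{Res}_0\,u)g$ is a linear reflection, and the maps
$\sigma_{2\pi im}$ are its conjugates by powers of $T$. The finite set
$\bigcup_mT^m\Phi$ spans $E$ and is preserved by $T$ and $\sigma_0$. These
two maps therefore generate a finite group.

The entire functions in $E$ form an invariant subspace, which has an
invariant complement $E'$. Some $u\in E'$ has a pole at $0$, so $E'$ contains
$u-\sigma_0u$, a nonzero multiple of $g$. Hence $E'=E$, and every $p_j$ is
nonzero.

Formula \eqref{char} now applies to $T$ and $T\sigma_0$, with
$R(k)=\sum_jp_j\cot\pi(k+\beta_j)$. Their spectra are disjoint because
$p_j\ne0$. They are closed under conjugation because $g$, and with it $R$, is
odd. The Beukers--Heckman theorem gives (b). So the spectra define an
admissible pair, and the $p_j$ are those of \eqref{R}. Finally, by
\eqref{uj}, the odd function $g-g_{\alpha,\beta}$ is a finite combination of
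$\sinh\kappa t$ with $\kappa\in\mathcal V$. Thus $g$ has the form
\eqref{gtilde}, and Theorem \ref{thm3} is proved.

\section{Potentials from Integral Factorial Ratios}
\label{sec:examples}

Let $(e_1,\ldots,e_L;f_1,\ldots,f_{L+1})$ be positive integers with
$\sum e_a=\sum f_b$, such that $\prod_a(e_am)!/\prod_b(f_bm)!$ is an integer
for every $m\ge0$. Define $(\alpha,\beta)$ by
\begin{equation}
  \Pi(X)\eqdef\prod_{j=1}^n\frac{1-e^{2\pi i\alpha_j}X}{1-e^{2\pi i\beta_j}X}
  =\frac{\prod_b(1-X^{f_b})}{\prod_a(1-X^{e_a})} .
  \label{Pi}
\end{equation}
Rodriguez-Villegas \cite{RV} observed that integrality is equivalent to
condition (b), so this pair is admissible. By the multiplication formula for
the Gamma function,
\begin{equation*}
  c(k)=\text{const}\times
  \biggl(\frac{\prod_ae_a^{e_a}}{\prod_bf_b^{f_b}}\biggr)^{\!k}\,
  \frac{\prod_b\Gamma(f_bk)}{\prod_a\Gamma(e_ak)} .
\end{equation*}
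Bober \cite{bober} proved that, up to scaling, these ratios consist of $52$
sporadic cases and three series with coprime $a,b$:
\begin{align*}
  \text{I}&:\ (a+b;\,a,b),\\
  \text{II}&:\ (2a,b;\,a,2b,a-b),\quad a>b,\\
  \text{III}&:\ (2a,2b;\,a,b,a+b).
\end{align*}
Chebyshev's ratio $(30,1;15,10,6)$ is sporadic. Its group is $W(E_8)$, and
\begin{align*}
  \alpha&=\bigl(0,\tfrac15,\tfrac13,\tfrac25,\tfrac12,\tfrac35,\tfrac23,
  \tfrac45\bigr),\\
  \beta&=\tfrac1{30}(1,7,11,13,17,19,23,29).
\end{align*}
Its algebraic virtual states are thus indexed by the exponents of $E_8$
modulo the Coxeter number.

There are further admissible pairs. Interchanging $A$ and $B$ replaces $c(k)$
by $1/(2\pi kc(k))$. The non-crystallographic groups also contribute, for
instance $\alpha=(0,\frac13,\frac23)$,
$\beta=(\frac1{10},\frac12,\frac9{10})$ for $H_3$.

\begin{theorem}
\label{thm4}
Suppose that $U_{\alpha,\beta}$ is obtained from a Natanzon potential on the
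half line by finitely many Darboux--Crum or Abraham--Moses transformations.
Then, for some positive integers $q,a,b$ and an angle $\vartheta$,
\begin{equation}
  \Pi(X^q)=\frac{1-X^{a+b}}{(1\pm X^a)(1\pm X^b)}\quad\text{or}\quad
  \frac{1-X^{2a}}{1-2X^a\cos\vartheta+X^{2a}},
  \label{natlist}
\end{equation}
with equal signs in the first form. In particular, no such description exists
for series {\rm I} with $a+b\ge5$, for series {\rm II} with $a\ge4$, or for
any of the $52$ sporadic potentials.
\end{theorem}

A Natanzon potential \cite{nat} is the Liouville normal form of a
hypergeometric equation whose squared exponent differences are affine in
$k^2$. The ends of the half line correspond to two of the singular points.
The exponent differences are $mk$ with $m>0$ at $x=\infty$, a constant
$\theta$ at $x=0$, and some $\theta'=\sqrt{\mu k^2+\nu}$ at the third point.
By Gauss's connection formula the $c$-function is
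\begin{equation}
  \frac{\text{const}\times C^k\,\Gamma(mk)}
  {\Gamma\bigl(\frac12(1+\theta+mk+\theta')\bigr)\,
  \Gamma\bigl(\frac12(1+\theta+mk-\theta')\bigr)} .
  \label{natc}
\end{equation}
The transformations multiply it by a rational function of $k$. In the
confluent case the factor $\Gamma(mk)$ is absent. That case is excluded,
because \eqref{cfun} has infinitely many poles.

Suppose that \eqref{cfun} is a rational multiple of \eqref{natc}. Comparison
of the poles shows that $m$ is rational. All but finitely many zeros of the
two reciprocal Gamma factors are zeros of \eqref{cfun} or poles of
$\Gamma(mk)$. They are therefore negative points of one rational lattice. For
large $|k|$ the two arguments are $m_\pm k+\text{const}+o(1)$, with
$m_++m_-=m$. If $m_\pm\ne0$, the spacing of the corresponding zeros tends to
$1/m_\pm$. Since they lie in a lattice, $m_\pm$ is a positive rational number
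and the zeros eventually form an exact arithmetic progression. Comparing
zeros and poles far out on the negative axis, with $X=e^{2\pi ik/q}$ for a
suitable $q$, we obtain
\begin{equation*}
  \Pi(X^q)=\frac{1-X^{a+b}}{(1-\zeta X^a)(1-\zeta'X^b)},\qquad
  a=qm_+,\quad b=qm_- .
\end{equation*}
Here $\zeta,\zeta'$ are roots of unity, and a factor with exponent zero is
omitted.

Now $\Pi$ has real coefficients and $\Pi(\infty)=-1$. If a factor is omitted,
the result has the form $(1-X^a)/(1+X^a)$, which is a case of
\eqref{natlist}. Otherwise $\zeta\zeta'=1$, and $\zeta$ is real unless $a=b$.
This proves \eqref{natlist}.

For a factorial ratio, $\Pi$ has rational coefficients and vanishes at $X=1$,
and it determines the $e_a$ and $f_b$ up to cancellation. So \eqref{natlist}
leaves only series III and the two ratios $(3;1,2)$ and $(6,1;3,2,2)$. A
member of III reduces to three terms only for $(2;1,1)$ and $(4;1,3)$. A
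five-term member of II belongs to III only for $(a,b)=(3,2)$. This completes
the proof of Theorem \ref{thm4}.

\step{Series {\rm I} in closed form}
Put $N=a+b$. Here $R(k)=-2\sin\pi ak\,\sin\pi bk/\sin\pi Nk$, so the Fourier
transform of $\int_{|t|}^\infty g(s)ds$ is
\begin{equation*}
  2\pi\,\frac{\sinh\pi a\xi\,\sinh\pi b\xi}{\xi\sinh\pi N\xi}.
\end{equation*}
Up to the factor $2\pi$, this is the transform of the Dirichlet Green
function of the strip $-\pi a<\text{Im}\,t<\pi b$, restricted to the real
axis. By \eqref{sie}, $\rho$ is an equilibrium charge on the slit $[-x,x]$.
Its total charge is $\phi(x,0)$ and its electrostatic potential is
$\psi(x,0)$.

The slit strip is the conformal image of the cylinder
$0<\text{Im}\,u<\tau/2$, $u\bmod1$, under the Schwarz--Christoffel map
\begin{equation*}
  t(u)=N\log\frac{\vartheta_4(u+\frac a{2N})}{\vartheta_4(u-\frac a{2N})},
  \qquad
  \vartheta_4(u)=\sum_{m\in\mathbb Z}(-1)^me^{-\pi\tau m^2+2\pi imu}.
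\end{equation*}
Conformal invariance of the capacity gives $\psi(x,0)/\phi(x,0)=\pi\tau$. As
a ratio of two zero energy solutions, $\tau$ determines the potential through
its Schwarzian derivative:
\begin{equation}
  U=-\tfrac12\{\tau,x\},\qquad x(\tau)=\max_{u\in\mathbb R}t(u).
  \label{modular}
\end{equation}

The function $e^{t(u)}$ is elliptic, with one zero and one pole of order $N$.
Its other critical values are $e^{\pm x}$. For $N=5$, the first case outside
the Natanzon class, we use the Tate normal form
$Y^2+(1-\eta)XY-\eta Y=X^3-\eta X^2$ with $\eta=1/s$. The elliptic function
is $\bigl((1+X)Y-X^2\bigr)/\eta^2$, and its two remaining critical points lie
on the line $Y=\eta+\frac15(3\eta-4)X$. Adding the critical values gives
\begin{equation}
  \cosh^2\frac x2=\frac{(3+s)^3(1-8s)^2}{5^5s^3},\qquad
  \Bigl(\frac{dx}{ds}\Bigr)^2=\frac{Q_2(s)}{s^2Q_1(s)},
  \label{xs}
\end{equation}
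where $Q_1\eqdef1-11s-s^2$ and $Q_2\eqdef(3+s)(3-4s)$. The period ratio of
this family is a ratio of solutions of Ap\'ery's equation for $\zeta(2)$
\cite{beukers}. By \eqref{modular}, the substitution
$\phi=(Q_1Q_2)^{1/4}y$ turns \eqref{sch} into the Heun equation
\begin{equation*}
  \frac d{ds}\Bigl(sQ_1\frac{dy}{ds}\Bigr)-(3+s)y=k^2\,\frac{Q_2}s\,y ,
\end{equation*}
which is Ap\'ery's equation at $k=0$. The potential is
\begin{equation}
  U=-\frac{125s^2}{16Q_1Q_2}
  +\frac{5s^2(873+1413s-299s^2-16s^3)}{16Q_2^3}.
  \label{U5}
\end{equation}
The interval $0<s<\frac12(5\sqrt5-11)$ gives the ratio $(5;2,3)$, and the
interval $s<-\frac12(5\sqrt5+11)$ gives $(5;1,4)$. The first virtual states,
at $k=\frac15$ and $k=\frac25$, are $y=|s|^{-3/5}$ and
$y=|s|^{-6/5}(1-3s)$.

This example gives an independent check of \eqref{cfun}. If the leading term
of $U$ is $u_0e^{-2\kappa x}$, then regularity of $\phi$ at $k=\kappa$
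requires $u_0=-4\kappa\,\text{Res}_{-\kappa}c/c(\kappa)$. For $(5;2,3)$ and
$\kappa=\frac13$, formula \eqref{cfun} predicts
$u_0=-\frac{40}{81}(108/3125)^{2/3}$. The expansion
$U=-\frac{40}{81}s^2+\cdots$ of \eqref{U5}, together with \eqref{xs}, gives
the same value.

\section{Summary and Comments}
\label{summary}

Every finite real hypergeometric group determines an algebraic potential on
the half line. Its wavefunctions are given by \eqref{phi} and its scattering
data by \eqref{cfun}. Infinitely many of these potentials lie outside the
Natanzon class and all of its Darboux--Crum extensions. Each is the initial
system of its own multi-indexed family, and any finite set of its virtual
levels can be made into algebraic bound states. Up to rescaling, the
potentials \eqref{AM} are all those with an algebraic Mehler--Dirichlet
kernel. Theorem \ref{thm3} thus plays the role of Schwarz's list for such
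kernels.

Let us state the limits of these results. The classification concerns kernels
of the form \eqref{wave}, and hence the singularity $-1/(4x^2)$. We have not
classified kernels with other exponents at $t=\pm x$, nor algebraic
potentials whose kernel is transcendental. The systems found here have a
continuous spectrum and finitely many bound states, so they do not yield new
complete families of orthogonal polynomials.

Two extensions seem natural. Using different reflections at $t=x$ and $t=-x$
should lead to potentials on the whole line. Complex reflections of higher
order should lead to other rational exponents at the origin. We leave both
questions open.

\begin{thebibliography}{99}

\bibitem{BH}
F.\,Beukers and G.\,Heckman,
``Monodromy for the hypergeometric function ${}_nF_{n-1}$,''
Invent. Math. {\bf 95} (1989) 325--354.

\bibitem{nat}
G.\,A.\,Natanzon,
``General properties of potentials for which the Schr\"odinger equation can
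be solved by means of hypergeometric functions,''
Theor. Math. Phys. {\bf 38} (1979) 146--153.

\bibitem{milson}
R.\,Milson,
``On the Liouville transformation and exactly-solvable Schr\"odinger
equations,'' arXiv:solv-int/9706007.

\bibitem{OS}
S.\,Odake and R.\,Sasaki,
``Exactly solvable quantum mechanics and infinite families of multi-indexed
orthogonal polynomials,'' Phys. Lett. B {\bf 702} (2011) 164--170.

\bibitem{HLS}
C.-L.\,Ho, J.-C.\,Lee and R.\,Sasaki,
``Scattering amplitudes for multi-indexed extensions of solvable
potentials,'' arXiv:1309.5471.

\bibitem{GGM}
M.\,\'A.\,Garc\'{\i}a-Ferrero, D.\,G\'omez-Ullate and R.\,Milson,
``A Bochner type characterization theorem for exceptional orthogonal
polynomials,'' J. Math. Anal. Appl. {\bf 472} (2019) 584--626.

\bibitem{GL}
I.\,M.\,Gel'fand and B.\,M.\,Levitan,
``On the determination of a differential equation from its spectral
function,'' Izv. Akad. Nauk SSSR Ser. Mat. {\bf 15} (1951) 309--360.

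\bibitem{krein}
M.\,G.\,Krein,
``On a new method of solving linear integral equations of the first and
second kind,'' Dokl. Akad. Nauk SSSR {\bf 100} (1955) 413--416.

\bibitem{BE}
G.\,Borot and B.\,Eynard, with a section by A.\,Weisse,
``Root systems, spectral curves, and analysis of a Chern--Simons matrix model
for Seifert fibered spaces,'' arXiv:1407.4500.

\bibitem{MW}
T.\,Mano and H.\,Watanabe,
``Twisted cohomology and homology groups associated to the
Riemann--Wirtinger integral,''
Proc. Amer. Math. Soc. {\bf 140} (2012) 3867--3881.

\bibitem{GP}
S.\,Ghazouani and L.\,Pirio,
``Moduli spaces of flat tori and elliptic hypergeometric functions,''
arXiv:1605.02356.

\bibitem{ish}
A.\,M.\,Ishkhanyan,
``Exact solution of the Schr\"odinger equation for the inverse square root
potential $V_0/\sqrt x$,'' EPL {\bf 112} (2015) 10006.

\bibitem{MP}
I.\,Marquette and A.\,J.\,L.\,Parr,
``Generalized ladder operators and construction of families of
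superintegrable systems with Painlev\'e VI,'' arXiv:2611.17117.

\bibitem{sza}
T.\,Szamuely, {\em Galois Groups and Fundamental Groups},
Cambridge University Press, 2009.

\bibitem{crum}
M.\,M.\,Crum, ``Associated Sturm--Liouville systems,''
Quart. J. Math. Oxford (2) {\bf 6} (1955) 121--127.

\bibitem{AM}
P.\,B.\,Abraham and H.\,E.\,Moses,
``Changes in potentials due to changes in the point spectrum: anharmonic
oscillators with exact solutions,'' Phys. Rev. A {\bf 22} (1980) 1333--1340.

\bibitem{RV}
F.\,Rodriguez-Villegas,
``Integral ratios of factorials and algebraic hypergeometric functions,''
arXiv:math/0701362.

\bibitem{bober}
J.\,W.\,Bober,
``Factorial ratios, hypergeometric series, and a family of step functions,''
J. London Math. Soc. (2) {\bf 79} (2009) 422--444, arXiv:0709.1977.

\bibitem{beukers}
F.\,Beukers,
``Irrationality of $\pi^2$, periods of an elliptic curve and $\Gamma_1(5)$,''
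in {\em Approximations diophantiennes et nombres transcendants},
Progr. Math. {\bf 31}, Birkh\"auser, 1983, 47--66.

\end{thebibliography}

\end{document}
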